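\documentclass[reqno,12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{Mthm}{Main Theorem}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\p}{\partial}
\newcommand{\C}{\mathbb C}
\newcommand{\M}{\mathcal M}
\newcommand{\R}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\Lie}{\mathcal L}
\newcommand{\td}{\tilde d}
\newcommand{\tw}{\widetilde W^{(k)}(C_l)}
\DeclareMathOperator*{\res}{res}

\begin{document}

\title[Extended affine Weyl groups of type C]{Extended affine Weyl groups of type C: a short construction of their Frobenius manifolds and superpotentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53D45}
\keywords{extended affine Weyl group, Frobenius manifold, LG superpotential, Grunsky coefficients}

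\begin{abstract}
We give short, self-contained proofs of the two main theorems of Dubrovin, Strachan, Zhang and Zuo on the orbit spaces of the extended affine Weyl groups of type $C_l$ with an arbitrary marked vertex. The multiplication of $1$-forms is defined by a resolvent identity. A logarithmic form of the same identity yields the flat coordinates, the potential and its polynomiality.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}

Dubrovin and Zhang \cite{DZ} attached an extension of the affine Weyl group to a root system with a marked vertex, and made its orbit space into a Frobenius manifold. Outside type $A$ they treated one vertex of each Dynkin diagram. Dubrovin, Strachan, Zhang and Zuo \cite{DSZZ}, continuing \cite{DZZ}, removed this restriction for the classical root systems. Their two main theorems concern type $C_l$. The first constructs the Frobenius structures, and the second describes them by Landau--Ginzburg (LG) superpotentials.

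The proof in \cite{DSZZ} goes from the metrics to the multiplication. It builds a flat pencil, and reaches flat coordinates by four changes of variables, the last of which solves a singular system of differential equations. It then recovers the potential by the method of \cite{DZ}. The superpotential needs a separate computation in canonical coordinates.

Here we start from the multiplication, and use two identities between $1$-forms:
\begin{equation}\label{two}
\Omega(u)\cdot\Omega(v)=\frac{\Omega(v)-\Omega(u)}{u-v},\qquad
d\log z\cdot d\log w=d\log\frac{z-w}{1-zw}.
\end{equation}
\begin{itemize}
\item The first is the definition of the product. It gives associativity, and its residues give the LG formulae.
\item The second is the first one evaluated on two branches $z,w$ of the inverse of the superpotential. Its Taylor coefficients give the nondegeneracy and flatness of the metric, and the Hessian of the potential.
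\end{itemize}
We need only partial fractions, inversion of power series, residues and the Poincar\'e lemma. No Christoffel symbol is computed, and no theorem on flat pencils or Hurwitz spaces is used.

Several ingredients have precedents. The polynomial $P$ below, the generating function of the intersection form and the superpotential come from \cite{DSZZ}. Carlet, Dubrovin and Mertens \cite{CDM} defined a product of $1$-forms by a formula like \eqref{prod} for the 2D Toda hierarchy, and proved associativity by the symmetry of the triple product; see also \cite{WX}. Inverting a superpotential at its poles is the standard source of flat coordinates \cite{Du,Kr,DZ}. In dispersionless hierarchies the second derivatives of the free energy are known to be Grunsky coefficients \cite{Teo,TT}, and the resulting Hirota equations imply the associativity equations \cite{BMRWZ}. Up to a M\"obius transformation, the kernel in \eqref{two} is that of the BKP hierarchy \cite{Ta}. Our contribution is to derive the whole theorem from \eqref{two}.

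Another approach places manifolds of this kind inside larger Hurwitz Frobenius manifolds, and relies on the general construction of \cite{Du}. See \cite{BvG} for the vertices of \cite{DZ}, \cite{Ma} for even trigonometric superpotentials, and \cite{PS} for the potentials of genus zero Hurwitz spaces. The recent work \cite{JLTZ} on generalized Frobenius manifolds uses flat pencils.

\subsection{The main results}

Fix integers $1\le k\le l$ and $0\le m\le l-k$, and put $n=l-k-m$. Let $x_1,\dots,x_l$ be the coordinates with respect to the simple coroots of $C_l$, let $x_{l+1}$ be one more coordinate, and set
\[
\mu_j=2\pi i(x_j-x_{j-1})\quad(1\le j\le l,\ x_0=0),\qquad \mu_{l+1}=2\pi i x_{l+1}.
\]
The $k$-th fundamental weight of $C_l$ lies in the coroot lattice. So the extended affine Weyl group $\tw$ of \cite{DSZZ} is generated by the permutations and sign changes of $\mu_1,\dots,\mu_l$ and the translations $\mu_j\mapsto\mu_j+2\pi i$, $1\le j\le l+1$. Its \emph{orbit space} is $\M=\operatorname{Spec}\mathcal A$. Here $\mathcal A$ is the ring of invariant Fourier polynomials that stay bounded along all rays
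\begin{equation}\label{ray}
(\mu_1+\tau,\dots,\mu_k+\tau,\mu_{k+1},\dots,\mu_l,\mu_{l+1}-\tau),\qquad\tau\to+\infty.
\end{equation}
With $\sigma_j$ the elementary symmetric polynomials, put
\begin{gather*}
\xi_j=e^{\mu_j}+e^{-\mu_j},\qquad d_j=\min(j,k),\qquad y^{l+1}=\mu_{l+1},\qquad q=e^{y^{l+1}},\\
y^j=q^{d_j}\sigma_j(\xi_1,\dots,\xi_l),\qquad 0\le j\le l.
\end{gather*}
The following Chevalley-type theorem goes back to Looijenga, Wirthm\"uller and Slodowy; see \cite[\S1.2]{DSZZ}.

\begin{thm}\label{chev}
$\mathcal A$ is the polynomial ring $\C[y^1,\dots,y^l,q]$.
\end{thm}

Introduce the polynomials
\begin{gather}
P(u)=q^k\prod_{j=1}^l(u+\xi_j)=\sum_{j=0}^l\theta^ju^{l-j},\qquad\theta^j=q^{k-d_j}y^j,\label{P}\\
P_0(u)=(u+2)^m(u-2)^n=\sum_{j=k}^lc_ju^{l-j},\notag
\end{gather}
and the open subset
\[
\M_{k,m}=\{\,q\ne0;\quad P(2)\ne0\text{ if }n>0;\quad P(-2)\ne0\text{ if }m>0\,\}\subset\M .
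\]
For $k<l$ this is the manifold $\M_{k,m}(C_l)$ of \cite{DSZZ}. For $k=l$ it contains that manifold as a dense open subset. Define two vector fields and two bilinear forms on the cotangent bundle by
\begin{gather}
e=\sum_{j=k}^lc_j\frac{\p}{\p y^j},\qquad
E=\sum_{j=1}^l\frac{d_j}{k}y^j\frac{\p}{\p y^j}+\frac1k\frac{\p}{\p y^{l+1}},\label{eE}\\
g(df,dh)=\frac1k\frac{\p f}{\p\mu_{l+1}}\frac{\p h}{\p\mu_{l+1}}-\sum_{j=1}^l\frac{\p f}{\p\mu_j}\frac{\p h}{\p\mu_j},\qquad\eta=\Lie_eg.\label{geta}
\end{gather}
A nondegenerate form and its inverse will be denoted by the same letter.

\begin{Mthm}[\cite{DSZZ}]\label{mt1}
On $\M_{k,m}$ there is exactly one Frobenius structure of charge $d=1$ such that
\begin{enumerate}
\item its flat metric is $\eta$ and its intersection form is $g$;
\item its unity is $e$ and its Euler vector field is $E$.
\end{enumerate}
Moreover,
\begin{enumerate}
\item[(3)] a covering of $\M_{k,m}$ has flat coordinates $t^1,\dots,t^{l+1}$ in which
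\begin{equation}\label{eEt}
e=\frac{\p}{\p t^k},\qquad E=\sum_{\alpha=1}^l\td_\alpha t^\alpha\frac{\p}{\p t^\alpha}+\frac1k\frac{\p}{\p t^{l+1}},
\end{equation}
where
\begin{gather*}
\td_j=\frac jk\quad(1\le j\le k),\\
\td_{l-m-i}=\frac{2i+1}{2n}\quad(0\le i<n),\qquad
\td_{l-i}=\frac{2i+1}{2m}\quad(0\le i<m).
\end{gather*}
The potential is a polynomial in $t^1,\dots,t^{l+1}$, $e^{t^{l+1}}$, $1/t^{l-m}$ (if $n>0$) and $1/t^l$ (if $m>0$).
\end{enumerate}
\end{Mthm}

Next, let $\mathfrak M_{k,m,n}$ be the space of functions
\[
\Lambda(\varphi)=(\cos^2\varphi-1)^{-m}\sum_{j=0}^la_j\cos^{2(k+m-j)}\varphi,\qquad\varphi\in\C/2\pi\mathbb Z,
\]
with $a_0\neq0$, with $a_l\ne0$ if $n>0$, and with $\sum_ja_j\ne0$ if $m>0$. For tangent vectors $X,Y,Z$ put
\begin{equation}\label{LG}
\begin{aligned}
\eta(X,Y)&=(-1)^{k+1}\sum\res\frac{X\Lambda\;Y\Lambda}{\Lambda_\varphi}\,d\varphi,\\
g(X,Y)&=-\sum\res\frac{X\Lambda\;Y\Lambda}{\Lambda\,\Lambda_\varphi}\,d\varphi,\\
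c(X,Y,Z)&=-\sum\res\frac{X\Lambda\;Y\Lambda\;Z\Lambda}{\Lambda_\varphi}\,d\varphi .
\end{aligned}
\end{equation}
The sums run over the zeros of $\Lambda_\varphi=\p\Lambda/\p\varphi$. The form $g$ is considered where no critical value of $\Lambda$ vanishes.

\begin{Mthm}[\cite{DSZZ}]\label{mt2}
The formula $\Lambda(\varphi)=(-1)^k(P/P_0)(-2\cos2\varphi)$ defines a $k$-fold covering $\M_{k,m}\to\mathfrak M_{k,m,n}$. It takes $\eta$, $g$ and $c(X,Y,Z)=\eta(X\cdot Y,Z)$ to the tensors \eqref{LG}, and $E$ to $\sum_ja_j\,\p/\p a_j$. Hence these data make $\mathfrak M_{k,m,n}$ a Frobenius manifold locally isomorphic to $\M_{k,m}$.
\end{Mthm}

The three theorems are proved in Sections \ref{s2}, \ref{s3} and \ref{s4} respectively.

\section{The proof of Theorem \ref{chev}}\label{s2}

We include the argument of \cite{DZ,DSZZ} for completeness. Invariance under the translations makes a Fourier polynomial a Laurent polynomial in $e^{\mu_1},\dots,e^{\mu_{l+1}}$. By the theorem on symmetric polynomials, the invariants of $\tw$ therefore form the ring $\C[y^1,\dots,y^l,q^{\pm1}]$. Along \eqref{ray}, $q$ tends to $0$ and $y^j$ tends to
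\[
q^j\sigma_j(e^{\mu_1},\dots,e^{\mu_k})\quad(j\le k),\qquad
q^ke^{\mu_1+\dots+\mu_k}\sigma_{j-k}(\xi_{k+1},\dots,\xi_l)\quad(j>k),
\]
evaluated at the starting point of the ray. For $1\le j\le l$ these limits are algebraically independent. So an invariant is bounded on all rays exactly when it contains no negative power of $q$.\qed

\section{Frobenius manifold structures on the orbit space of $\tw$}\label{s3}

\subsection{The multiplication of $1$-forms}

Put
\begin{equation}\label{Q}
\lambda=\frac P{P_0},\qquad Q=(u^2-4)P_0\lambda'=(u^2-4)P'-\bigl[m(u-2)+n(u+2)\bigr]P,
\end{equation}
where the prime is $\p/\p u$. The polynomial $Q$ has degree $l+1$ and leading coefficient $k\theta^0=kq^k\ne0$. By \eqref{P} and \eqref{eE} we have $eP=P_0$ and $EP=P$. Hence
\begin{equation}\label{act}
e\lambda=1,\qquad E\lambda=\lambda,\qquad eQ=0,\qquad EQ=Q,\qquad[E,e]=-e.
\end{equation}

The functions $\theta^0,\dots,\theta^l$ are local coordinates on $\M_{k,m}$. We write $dP(u)=\sum_ju^{l-j}d\theta^j$ and define
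\begin{equation}\label{prod}
dP(u)\cdot dP(v)=\frac{Q(u)\,dP(v)-Q(v)\,dP(u)}{u-v}.
\end{equation}
The right side is a symmetric polynomial in $u,v$ of degree at most $l$ in each. Comparing coefficients thus defines the products $d\theta^i\cdot d\theta^j$, that is, a commutative multiplication on $T^*\M_{k,m}$. For $\Omega(u)=dP(u)/Q(u)$ the definition reads
\begin{equation}\label{resolvent}
\Omega(u)\cdot\Omega(v)=\frac{\Omega(v)-\Omega(u)}{u-v}.
\end{equation}

\begin{prop}\label{alg}
This multiplication is associative, is invariant under $E$, and has the unity $dy^{l+1}$. For all $1$-forms $\phi,\psi$,
\begin{equation}\label{contr}
g(\phi,\psi)=i_E(\phi\cdot\psi),\qquad\eta(\phi,\psi)=i_e(\phi\cdot\psi).
\end{equation}
\end{prop}

\begin{proof}
The forms $\Omega(u)$ span each cotangent space, and \eqref{resolvent} gives
\[
\bigl(\Omega(u)\cdot\Omega(v)\bigr)\cdot\Omega(w)=\frac{\Omega(u)}{(u-v)(u-w)}+\frac{\Omega(v)}{(v-u)(v-w)}+\frac{\Omega(w)}{(w-u)(w-v)}.
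\]
This is symmetric in $u,v,w$, which proves associativity. By \eqref{act} the flow of $E$ preserves $\Omega(u)$, and hence the product. The coefficient of $u^l$ in \eqref{prod} is $d\theta^0\cdot dP(v)=k\theta^0dP(v)$, so $d\theta^0/k\theta^0=dy^{l+1}$ is the unity.

From \eqref{Q} and $P'/P=\sum_j(u+\xi_j)^{-1}$ we get
\begin{equation}\label{QP}
\frac{Q(u)}{P(u)}=ku+\kappa+\sum_{j=1}^l\frac{\xi_j^2-4}{u+\xi_j},\qquad\kappa=2(m-n)-\sum_{j=1}^l\xi_j .
\end{equation}
Since $(\p\xi_j/\p\mu_j)^2=\xi_j^2-4$, it follows from \eqref{geta} and \eqref{QP} that
\begin{align*}
g\bigl(dP(u),dP(v)\bigr)&=P(u)P(v)\Bigl(k-\sum_{j=1}^l\frac{\xi_j^2-4}{(u+\xi_j)(v+\xi_j)}\Bigr)\\
&=\frac{Q(u)P(v)-Q(v)P(u)}{u-v}.
\end{align*}
In particular $g$ is a holomorphic tensor on $\M_{k,m}$, and it is the contraction of \eqref{prod} with $E$. Now apply $\Lie_e$. We have $\Lie_e\,dP(u)=0$ and $eQ=0$, so the effect on the right side is to replace $P$ by $P_0$. The result is the contraction of \eqref{prod} with $e$.
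\end{proof}

\subsection{Flat coordinates of the metric $\eta$}

Substituting $u=z+z^{-1}$ in $\lambda$ gives
\[
L(z)=\lambda(z+z^{-1})=\frac{\sum_{j=0}^l\theta^jz^j(1+z^2)^{l-j}}{z^k(1+z)^{2m}(1-z)^{2n}},\qquad L(1/z)=L(z).
\]
The poles of $L$ in $\C$ are $z=0,1,-1$, of orders
\[
N_0=k,\qquad N_1=2n,\qquad N_{-1}=2m.
\]
From now on the labels $a,b$ run over those elements of $\{0,1,-1\}$ for which this order is positive. We work on the covering $\widehat\M$ of $\M_{k,m}$ given by a choice of $y^{l+1}=\log q$ and of roots $\rho_a$, $a\ne0$, of
\[
\rho_1^{2n}=4^{-m}P(2),\qquad\rho_{-1}^{2m}=(-1)^{m+n}4^{-n}P(-2).
\]
Let $\R$ be the algebra of functions on $\widehat\M$ generated by $y^1,\dots,y^l,q$ and the $\rho_a^{\pm1}$, $a\neq0$.

Near the pole $a$ introduce a coordinate $s$ by
\begin{equation}\label{s}
z=qs\quad(a=0),\qquad z=a(1+\rho_as)\quad(a=\pm1).
\end{equation}
Then $L=s^{-N_a}B_a(s)$ with $B_a\in1+s\R[[s]]$. For $a=\pm1$ this follows from the choice of $\rho_a$. For $a=0$ it follows from $j\ge d_j$ and
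\begin{equation}\label{B0}
B_0(s)=\frac{\sum_{j=0}^ly^jq^{j-d_j}s^j(1+q^2s^2)^{l-j}}{(1+qs)^{2m}(1-qs)^{2n}}.
\end{equation}
Let $s_a(\zeta)=\zeta+\cdots$ be the inverse of the series $\zeta=sB_a(s)^{-1/N_a}$. Taking powers of series and inverting them are triangular operations, so that:
\begin{itemize}
\item[$(*)$] for each $r$, the coefficients of $B_a(s)$ up to order $r$ and those of $s_a(\zeta)/\zeta$ up to order $r$ are polynomials in one another.
\end{itemize}
Putting $s=s_a(\zeta)$ in \eqref{s} gives a function $z_a(\zeta)$, holomorphic for small $\zeta$, with
\begin{equation}\label{inv}
L(z_a(\zeta))=\zeta^{-N_a}.
\end{equation}
For $a=\pm1$ the involution $z\mapsto1/z$ fixes $a$, has derivative $-1$ there, and preserves $\zeta^{N_a}=1/L$. It therefore acts as $\zeta\mapsto-\zeta$:
\begin{equation}\label{odd}
z_a(-\zeta)=1/z_a(\zeta)\qquad(a=\pm1).
\end{equation}
We can thus expand
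\begin{equation}\label{T}
\log\frac{z_0(\zeta)}\zeta=\sum_{i\ge0}T_{0,i}\,\zeta^i,\qquad
\log\frac{z_a(\zeta)}a=\sum_{i\ \mathrm{odd}}T_{a,i}\,\zeta^i\quad(a=\pm1),
\end{equation}
with $T_{0,0}=y^{l+1}$ and $T_{\pm1,1}=\rho_{\pm1}$. Exactly $(k+1)+n+m=l+1$ of the coefficients $T_{a,i}$ have $i\le N_a$. They will be the flat coordinates:
\begin{equation}\label{t}
\begin{gathered}
t^{l+1}=T_{0,0},\qquad t^j=kT_{0,j}\quad(1\le j\le k),\\
t^{l-m-i}=T_{1,2i+1}\quad(0\le i<n),\qquad t^{l-i}=T_{-1,2i+1}\quad(0\le i<m).
\end{gathered}
\end{equation}

The next lemma is the key step. In it, $d$ is the differential on $\widehat\M$ with $\zeta$ and $\nu$ held fixed.

\begin{lem}\label{key}
Let $z=z_a(\zeta)$ and $w=z_b(\nu)$, where $\zeta,\nu$ are small and nonzero and $\zeta\ne\pm\nu$. Then
\begin{equation}\label{keyid}
d\log z\cdot d\log w=d\log\frac{z-w}{1-zw}.
\end{equation}
\end{lem}

\begin{proof}
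Put $U=z+z^{-1}$ and $V=w+w^{-1}$. By \eqref{inv}, $\lambda(U)$ is constant on $\widehat\M$ and $\lambda'(U)\neq0$. Hence $d\lambda(u)|_{u=U}=-\lambda'(U)\,dU$, and
\[
\Omega(U)=\frac{d\lambda(u)}{(u^2-4)\lambda'(u)}\bigg|_{u=U}=-\frac{dU}{U^2-4}=-\frac{d\log z}{z-z^{-1}} .
\]
The same holds for $V$ and $w$. Insert this in \eqref{resolvent} and use $U-V=-(z-w)(1-zw)/zw$:
\begin{align*}
d\log z\cdot d\log w&=\frac{(w-w^{-1})\,d\log z-(z-z^{-1})\,d\log w}{U-V}\\
&=\frac{(1-w^2)\,dz-(1-z^2)\,dw}{(z-w)(1-zw)}=d\log\frac{z-w}{1-zw}.\qedhere
\end{align*}
\end{proof}

To expand \eqref{keyid} at $\zeta=\nu=0$ we split off the singular factor
\[
K_{00}=\zeta-\nu,\qquad K_{aa}=\frac{\zeta-\nu}{\zeta+\nu}\quad(a=\pm1),\qquad K_{ab}=1\quad(a\ne b).
\]

\begin{lem}\label{Phi}
We have
\begin{equation}\label{defPhi}
\frac{z_a(\zeta)-z_b(\nu)}{1-z_a(\zeta)z_b(\nu)}=\pm K_{ab}(\zeta,\nu)\,e^{\Phi_{ab}(\zeta,\nu)},
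\end{equation}
where $\Phi_{ab}=\sum_{i,j\ge0}\Phi_{ab}^{ij}\zeta^i\nu^j$ converges near the origin. All the $\Phi_{ab}^{ij}$ lie in $\R$, except for $\Phi^{00}_{00}=y^{l+1}$. Moreover,
\begin{equation}\label{exact}
dT_{a,i}\cdot dT_{b,j}=d\Phi_{ab}^{ij}.
\end{equation}
\end{lem}

\begin{proof}
Call a convergent series in $\R[[\zeta,\nu]]$ \emph{normalized} if its constant term is $1$. Such series form a group, and their logarithms lie in $\R[[\zeta,\nu]]$.

If $a\ne b$, the left side of \eqref{defPhi} is $(a-b)/(1-ab)=\pm1$ times a normalized series. If $a=b$, note that $(s_a(\zeta)-s_a(\nu))/(\zeta-\nu)$ is normalized. For $a=0$ the left side is therefore $qK_{00}$ times a normalized series. For $a=\pm1$, by \eqref{s} and \eqref{odd}, it equals
\[
-\frac1{z_a(\nu)}\cdot\frac{s_a(\zeta)-s_a(\nu)}{s_a(\zeta)-s_a(-\nu)},
\]
which is $-aK_{aa}$ times a normalized series. This proves \eqref{defPhi}. Since $dK_{ab}=0$, formula \eqref{exact} is the coefficient of $\zeta^i\nu^j$ in \eqref{keyid}.
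\end{proof}

\begin{thm}\label{flat}
The form $\eta$ is nondegenerate and flat on $\M_{k,m}$. The functions \eqref{t} are flat coordinates for it, and \eqref{eEt} holds.
\end{thm}

\begin{proof}
Apply $e$, $E$ and $\p_\zeta$ to \eqref{inv}. Since $eL=1$ and $EL=L$, comparing the three results gives
\begin{equation}\label{ez}
e\,z_a(\zeta)=\frac{\zeta^{N_a+1}}{N_a}\,\p_\zeta z_a(\zeta),\qquad E\,z_a(\zeta)=\frac\zeta{N_a}\,\p_\zeta z_a(\zeta).
\end{equation}
So $e$ acts on the left side of \eqref{defPhi} as the operator
\[
D=\frac{\zeta^{N_a+1}}{N_a}\p_\zeta+\frac{\nu^{N_b+1}}{N_b}\p_\nu,
\]
and therefore $e\Phi_{ab}=D\log K_{ab}+D\Phi_{ab}$. The series $D\Phi_{ab}$ contains no monomial $\zeta^i\nu^j$ with $i\le N_a$ and $j\le N_b$. For such $i,j$, formulae \eqref{contr} and \eqref{exact} show that $\eta(dT_{a,i},dT_{b,j})$ is the coefficient of $\zeta^i\nu^j$ in $D\log K_{ab}$. This vanishes for $a\ne b$. For $a=b$ and $N=N_a$ we have
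\[
D\log(\zeta\mp\nu)=\frac{\zeta^{N+1}\mp\nu^{N+1}}{N(\zeta\mp\nu)}=\frac1N\sum_{i+j=N}(\pm1)^j\zeta^i\nu^j,
\]
where the lower sign is needed only for even $N$. Hence
\begin{equation}\label{gram}
\eta(dT_{0,i},dT_{0,j})=\frac{\delta_{i+j,k}}k,\qquad
\eta(dT_{a,i},dT_{a,j})=\frac{2\,\delta_{i+j,N_a}}{N_a}\quad(a=\pm1;\ i,j\text{ odd}).
\end{equation}
The Gram matrix of $dt^1,\dots,dt^{l+1}$ is thus constant and invertible. It follows that these differentials are independent at every point, and that $\eta$ is nondegenerate and flat.

Finally, insert \eqref{T} in \eqref{ez}. For $i\le N_a$ we find $eT_{a,i}=0$, except that $eT_{0,k}=1/k$. We also find $ET_{a,i}=(i/N_a)T_{a,i}$, except that $ET_{0,0}=1/k$. This is \eqref{eEt}.
\end{proof}

\begin{lem}\label{poly}
The algebra $\R$ is contained in the algebra $\cS$ generated by $t^1,\dots,t^l$, $e^{t^{l+1}}$, $1/t^{l-m}$ (if $n>0$) and $1/t^l$ (if $m>0$). In particular $t^1,\dots,t^{l+1}$ separate the points of $\widehat\M$.
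\end{lem}

\begin{proof}
We have $q=e^{t^{l+1}}$, $\rho_1=t^{l-m}$ and $\rho_{-1}=t^l$, so only the $y^j$ need attention. Exponentiating \eqref{T} shows that $s_a(\zeta)/\zeta$ has coefficients in $\cS$ up to order $k$ if $a=0$, and up to order $N_a-1$ if $a=\pm1$. By $(*)$ the same is true of $B_a(s)$.

For $1\le j\le k$, the coefficient of $s^j$ in \eqref{B0} is $y^j$ plus a polynomial in $q,y^1,\dots,y^{j-1}$. By induction, $y^1,\dots,y^k\in\cS$.

Now consider the coefficients of the principal parts of $L(z)$ at $0$ and $\pm1$, together with the constant term at $0$. By \eqref{s} and the first paragraph, they lie in $\cS$. They are linear forms in $\theta^0,\dots,\theta^l$ with constant coefficients. If all these forms vanish at some $\theta\in\C^{l+1}$, then $L(z)=L(1/z)$ has no pole on the sphere and vanishes at $0$, so $\theta=0$. Each $\theta^j$ is therefore a linear combination of them, and lies in $\cS$. It remains to note that $y^j=\theta^j$ for $j\ge k$.
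\end{proof}

\subsection{The Frobenius structure and its potential}

We recall the definition from \cite{Du}. Suppose that the tangent spaces of a manifold are commutative associative algebras with unity $e$ and an invariant nondegenerate form $\eta$. Let $\nabla$ be the Levi-Civita connection of $\eta$, and put $c(X,Y,Z)=\eta(X\cdot Y,Z)$. This is a \emph{Frobenius structure} of charge $d$ with Euler vector field $E$ if:
\begin{itemize}
\item[FM1.] $\eta$ is flat and $\nabla e=0$;
\item[FM2.] $\nabla c$ is totally symmetric;
\item[FM3.] $\nabla\nabla E=0$, and $\Lie_E\eta=(2-d)\eta$, $\Lie_Ec=(3-d)c$ as covariant tensors.
\end{itemize}
The metric carries the product over to $1$-forms, and the \emph{intersection form} is $i_E(\phi\cdot\psi)$. For $d=1$, the last two conditions of FM3 say that $\Lie_E$ multiplies the contravariant metric by $-1$ and annihilates the product of $1$-forms. A \emph{potential} is a function whose third derivatives in flat coordinates are the components of $c$.

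\begin{proof}[Proof of Main Theorem \ref{mt1}]
\emph{Existence.} By Proposition \ref{alg} and Theorem \ref{flat}, each cotangent space of $\M_{k,m}$ is a commutative associative algebra with the invariant nondegenerate form $\eta$. Use $\eta$ to move the product to the tangent spaces. By \eqref{contr} the intersection form is $g$, and the unity $dy^{l+1}$ goes to $e$, because $\eta(dy^{l+1},\psi)=i_e\psi$.

Theorem \ref{flat} gives FM1 and $\nabla\nabla E=0$. The product of $1$-forms is invariant under $E$, and $[E,e]=-e$. By \eqref{contr}, $\Lie_E$ multiplies the contravariant metric by $-1$. So FM3 holds with $d=1$.

By \eqref{exact} and \eqref{t},
\begin{equation}\label{G}
dt^\alpha\cdot dt^\beta=dG^{\alpha\beta},
\end{equation}
where $G^{\alpha\beta}$ is the corresponding coefficient $\Phi^{ij}_{ab}$, multiplied by $k$ for each of $\alpha,\beta$ that is at most $k$. Lower the indices with the constant matrix $\eta_{\alpha\beta}$. Then $c_{\alpha\beta\gamma}=\p_\gamma G_{\alpha\beta}$. Thus $\p_\delta c_{\alpha\beta\gamma}$ is symmetric in $\gamma,\delta$ as well as in $\alpha,\beta,\gamma$, which is FM2.

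\emph{Polynomiality.} Put $\td_{l+1}=0$, and let $E^\alpha$ be the components of $E$ in \eqref{eEt}. We claim that
\begin{equation}\label{F}
F=\frac12\sum_{\alpha,\beta=1}^{l+1}\frac{E^\alpha E^\beta G_{\alpha\beta}}{2-\td_\alpha}
\end{equation}
is a potential. Indeed, $\p_\gamma G_{\alpha\beta}$ is totally symmetric, so locally $G_{\alpha\beta}=\p_\alpha\p_\beta F_0$ for a potential $F_0$. By FM3, $EF_0-2F_0$ is a polynomial of degree at most $2$. Differentiating it, we see that $\sum_\beta E^\beta G_{\alpha\beta}-(2-\td_\alpha)\p_\alpha F_0$ has degree at most $1$. Hence $F\equiv\frac12EF_0\equiv F_0$ modulo polynomials of degree at most $2$, which proves the claim. By Lemmas \ref{Phi} and \ref{poly}, $F$ lies in $\cS[t^{l+1}]$. This completes the proof of (3).

\emph{Uniqueness.} We use the standard argument of \cite{Du,DZ}. Take any Frobenius structure of charge $1$ satisfying (1) and (2), on any open subset. The $1$-form $\phi=dt^\alpha\cdot dt^\beta$ is closed by FM2, and $\Lie_E\phi=(\td_\alpha+\td_\beta)\phi$ by FM3. By Cartan's formula,
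\[
(\td_\alpha+\td_\beta)\,\phi=d(i_E\phi)=d\bigl(g(dt^\alpha,dt^\beta)\bigr).
\]
This determines $\phi$ unless $\alpha=\beta=l+1$. In that case $\phi=dt^{l+1}$, since $dt^{l+1}$ is dual to $e$ and hence is the unity.
\end{proof}

\begin{rem}
The coordinates $t^{l+1}$, $\rho_1$ and $\rho_{-1}$ agree with the corresponding ones in \cite{DSZZ} up to constant factors. Any two flat coordinate systems differ by an affine transformation. So statement (3) refers to the same ring of functions as the statement in \cite{DSZZ}.
\end{rem}

\subsection{An example}

Take $l=3$ and $k=m=n=1$, and write the indices of the $t^\alpha$ as subscripts. Then $q=e^{t_4}$ and
\[
\lambda(u)=qu+t_1+\frac{t_2^2}{u-2}-\frac{t_3^2}{u+2}.
\]
By \eqref{gram}, the nonzero entries of the metric are $\eta^{14}=\eta^{41}=\eta^{22}=\eta^{33}=1$. We have $G^{\alpha4}=t_\alpha$, and the coefficients of $\zeta\nu$ in the $\Phi_{ab}$ are
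\begin{gather*}
G^{11}=2q^2+q(t_2^2-t_3^2),\quad G^{12}=2qt_2,\quad G^{13}=-2qt_3,\quad G^{23}=-\tfrac12t_2t_3,\\
G^{22}=t_1+2q-\tfrac14(t_2^2+t_3^2),\qquad G^{33}=t_1-2q-\tfrac14(t_2^2+t_3^2).
\end{gather*}
Up to quadratic terms, \eqref{F} gives
\[
F=\tfrac12t_1^2t_4+\tfrac12t_1(t_2^2+t_3^2)-\tfrac1{48}(t_2^4+t_3^4)-\tfrac18t_2^2t_3^2+(t_2^2-t_3^2)e^{t_4}+\tfrac12e^{2t_4},
\]
in agreement with \cite[\S3.4]{DSZZ}.

\section{LG superpotentials for the Frobenius manifolds $\M_{k,m}$}\label{s4}

\begin{proof}[Proof of Main Theorem \ref{mt2}]
\emph{The covering.} Put $C=\cos^2\varphi$, so that $u=-2\cos2\varphi=2-4C$. The formula for $\Lambda$ says that
\[
\sum_{j=0}^la_jC^{l-j}=(-1)^l4^{k-l}P(2-4C).
\]
So $(\theta^j)\mapsto(a_j)$ is a linear isomorphism, and $a_0$, $a_l$, $\sum_ja_j$ are nonzero multiples of $\theta^0$, $P(2)$, $P(-2)$ respectively. By \eqref{P}, a point of $\M_{k,m}$ is given by its $\theta^j$ together with a $k$-th root $q$ of $\theta^0$. This gives the $k$-fold covering. Since $E\theta^j=\theta^j$, we also have $Ea_j=a_j$.

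\emph{The idempotents.} Consider a point where $q=1$ and the $\xi_j$ are distinct numbers in $(-2,2)$. There the function \eqref{QP} increases from $-\infty$ to $+\infty$ on each of the $l+1$ real intervals cut out by its poles. So on a nonempty Zariski open subset of $\M_{k,m}$, the polynomial $Q$ has simple zeros $u_0,\dots,u_l$, none of which is a zero of $P$. The sums in \eqref{LG} are contour integrals and vary holomorphically, so it suffices to work on this subset.

There we have
\[
\Omega(u)=\sum_{i=0}^l\frac{\pi_i}{u-u_i},\qquad\pi_i=\frac{dP(u)}{Q'(u)}\bigg|_{u=u_i},
\]
and the $\pi_i$ form a basis of the cotangent space. Taking residues in \eqref{resolvent} gives $\pi_i\cdot\pi_j=\delta_{ij}\pi_i$. By \eqref{contr}, it follows that
\begin{gather*}
\eta(X,Y)=\sum_i\frac{\pi_i(X)\pi_i(Y)}{\pi_i(e)},\qquad g(X,Y)=\sum_i\frac{\pi_i(X)\pi_i(Y)}{\pi_i(E)},\\
c(X,Y,Z)=\sum_i\frac{\pi_i(X)\pi_i(Y)\pi_i(Z)}{\pi_i(e)^2}.
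\end{gather*}
Now $\pi_i(e)=P_0(u_i)/Q'(u_i)$ and $\pi_i(X)=\pi_i(e)\,(X\lambda)(u_i)$. Each of the three tensors therefore equals
\begin{equation}\label{resu}
\sum_i\frac{P_0(u_i)f(u_i)}{Q'(u_i)}=\sum_i\res_{u=u_i}\frac{f\,du}{(u^2-4)\lambda'},
\end{equation}
with $f=X\lambda\;Y\lambda$, $f=X\lambda\;Y\lambda/\lambda$ and $f=X\lambda\;Y\lambda\;Z\lambda$ respectively.

\emph{The change of variable.} The map $\varphi\mapsto u$ from $\C/2\pi\mathbb Z$ to $\C$ has degree $4$, and $u_\varphi^2=-4(u^2-4)$. The form in \eqref{resu} pulls back to $-4f\,d\varphi/\lambda_\varphi$, and the residues of the pull-back over a fibre add up to $4$ times the original residue.

The preimages of the $u_i$ are exactly the zeros of $\lambda_\varphi$. This is clear away from $u=\pm2$. At $u=\pm2$ we have $u_\varphi=0$, and $Q(2)=-4nP(2)$, $Q(-2)=4mP(-2)$ by \eqref{Q}. So each of these two points is a zero of $Q$ exactly when it is not a pole of $\lambda$.

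Hence \eqref{resu} equals $-\sum\res f\,d\varphi/\lambda_\varphi$, summed over the zeros of $\lambda_\varphi$. Substituting $\lambda=(-1)^k\Lambda$ gives \eqref{LG}.
\end{proof}

\begin{rem}
The covering map written in \cite{DSZZ} has $a_0=q^k$, while ours has $a_0=4^kq^k$. The two differ by the rescaling $\Lambda\mapsto4^k\Lambda$. It leaves $g$ and $E$ unchanged, and makes $\eta$ and $c$ agree exactly rather than up to constant factors.
\end{rem}

\section{Concluding remarks}

The proof gives two things beyond the statements of the main theorems. The flat coordinates \eqref{t} and the potential \eqref{F} are explicit for all $k,m,n$, as Taylor coefficients built from the inverse of the superpotential. Also, the multiplication \eqref{prod} is polynomial in $\theta^0,\dots,\theta^l$, so the poles of the potential come only from the passage to flat coordinates.

In \cite[\S4]{DSZZ} the structures of types $B_l$ and $D_l$ are obtained from those of type $C_l$ by a change of variables. That step uses only the statement of Main Theorem \ref{mt1}, and we have not repeated it. Our argument depends on the superpotential being a rational function of one variable, and it does not address the exceptional root systems.

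\end{document}
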